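\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Berk}{\mathbf{P}^1}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CCt}{\CC(\!(t)\!)}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\crad}{crad}
\DeclareMathOperator{\Mod}{mod}
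\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1:}}

\title{Sharp Bounds for Analytic Stabilization on the Berkovich Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DeMarco and Faber proved that, for a rational function $f$ over a discretely valued field of residue characteristic zero, every vertex set in the Berkovich line has an analytically stable enlargement. We prove an effective form of their theorem, valid for tame maps in every characteristic. If $f$ has degree $d$ and the vertices lie within distance $\rho$ of the Gauss point, then the enlargement can be found within distance $2^{2d-2}(\rho-\log|\Res f|)$. The coefficient of $\rho$ is optimal in every degree. In residue characteristic zero the optimal coefficient is $2^{2d-3}$, because one critical point is forced to lie in the Fatou set. As an application, the limit of the maximal measures in a degenerating complex family depends only on a jet of the family, of order linear in the order of vanishing of the resultant.
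\end{abstract}

\maketitle

\section{Introduction}

DeMarco and Faber \cite{DF2} introduced analytic stability as a tool for computing limits of maximal measures in degenerating families of rational functions. They showed that, in residue characteristic zero, any vertex set becomes stable once finitely many vertices are added. Their argument does not bound how far away the new vertices may be. In this article we give such a bound, determine its optimal rate of growth, and extend the theorem to tame maps in all characteristics.

Let $k$ be a complete and algebraically closed field with a nontrivial non-Archimedean absolute value, let $\Berk$ be its Berkovich projective line, and let $f\in k(z)$ have degree $d\ge2$. A \textbf{vertex set} $\Gamma$ is a finite nonempty set of type~II points. A component of $\Berk\smallsetminus\Gamma$ is an \textbf{$F$-domain} if none of its forward images meets $\Gamma$. The pair $(f,\Gamma)$ is \textbf{analytically stable} if $f$ sends each vertex to a vertex or into an $F$-domain. We call $f$ \textbf{tame} if it is separable and its ramification locus lies in the convex hull of its critical points. Tameness is automatic when the residue characteristic is zero or exceeds $d$.

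We measure size as follows. The \textbf{depth} $h(\zeta)$ of a point is its hyperbolic distance from the Gauss point $\zeta_g$, and the \textbf{radius} $\rad\Gamma$ is the largest depth of a vertex of $\Gamma$. Choose a homogeneous lift $\hat f$ of $f$ that is normalized, meaning that its largest coefficient has absolute value~$1$, and put
\[
r(f)=-\log|\Res\hat f|\ \ge 0 .
\]
For a discretely valued subfield $\ell\subset k$, a point is \textbf{$\ell$-split} if it has the form $\zeta_{a,s}$ with $a\in\ell$ and $s\in|\ell^\times|$. These points are the vertices of the Bruhat--Tits tree of $\ell$.

\begin{thmA}
Let $\ell$ be any discretely valued field, let $k$ be the completed algebraic closure of its completion, and let $f\in\ell(z)$ be tame of degree $d\ge2$. Every vertex set $\Gamma$ is contained in a vertex set $\Gamma'$ such that $(f,\Gamma')$ is analytically stable and
\begin{equation}\label{eq:A1}
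\rad\Gamma'\le 2^{2d-2}\big(\rad\Gamma+r(f)\big).
\end{equation}
If $\ell$ has residue characteristic zero, then also
\begin{equation}\label{eq:A2}
\rad\Gamma'\le 2^{2d-3}\rad\Gamma+16^d\,d\;r(f).
\end{equation}
If $\Gamma$ is $\ell$-split, then $\Gamma'$ may be taken to be the set of vertices of a subtree of the Bruhat--Tits tree of $\ell$ containing $\zeta_g$.
\end{thmA}

The existence of a stable $\Gamma'$ in residue characteristic zero is \cite[Thm.~D]{DF2}, and its extension to tame maps was predicted in \cite[Rem.~1.3]{DF2}. In both bounds, the coefficient of $\rad\Gamma$ is the best possible.

\begin{thmB}
Let $d\ge2$.
\begin{enumerate}
\item For infinitely many primes $p>d$ there are a map $f$ of degree $d$ over a finite extension of $\QQ_p$, a constant $c$, and vertex sets $\Gamma$ of arbitrarily large radius, such that every analytically stable $\Gamma'\supset\Gamma$ satisfies $\rad\Gamma'\ge2^{2d-2}\rad\Gamma-c$.
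\item The same holds over a finite extension of $\CCt$, with $2^{2d-3}$ in place of $2^{2d-2}$.
\end{enumerate}
\end{thmB}

\begin{remark}
The number of vertices of $\Gamma'$ cannot be bounded in terms of $d$, $r(f)$, $\rad\Gamma$ and $\#\Gamma$; see \S\ref{sec:number}. Without tameness there may be no stable enlargement at all; see \S\ref{sec:wild}. We do not claim that the coefficients of $r(f)$ are optimal.
\end{remark}

The proof in \cite{DF2} rests on Rivera-Letelier's classification of periodic Fatou components \cite{RL1} and on Benedetto's theorem on wandering domains \cite{Be2}. Nie and Zhao \cite{NZ} have since proved a version of the latter for tame maps over fields of characteristic zero. Our proof of \eqref{eq:A1} uses none of these results. Its main ingredient is the inequality
\begin{equation}\label{eq:excursion}
h(f^N\zeta)\le2^{2d-2}\Big(\max\{h(\zeta),h(f^M\zeta)\}+r(f)\Big)\qquad(0\le N\le M),
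\end{equation}
which holds for every tame map over $k$ and every point $\zeta$ of type~II or~III. It exploits a principle familiar from puzzle arguments: a first entry map passes each critical point at most once. See \cite{FNW} for a recent $p$-adic use of that principle. For \eqref{eq:A2} we prove that, in residue characteristic zero, some critical point lies in the Fatou set (Proposition~\ref{prop:fatou}). That proof is an extremal length argument in the spirit of Thurston's theory \cite{DH}.

The same estimate shows that the equilibrium measure $\mu_f$, as seen from a vertex set, is constant on an explicit neighborhood of $f$. The masses in question are those computed by the Markov chain of \cite[Thm.~C]{DF2} when the pair is stable. Here neither stability nor discreteness is needed. We write $\|\cdot\|$ for the largest absolute value of a coefficient.

\begin{thmC}
Let $f\in k(z)$ be tame of degree $d\ge2$, with normalized lift $\hat f$, and let $\Gamma$ be a vertex set. Let $\hat g$ be a pair of forms of degree $d$ with
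\[
-\log\|\hat f-\hat g\|>2^{2d-2}\big(\rad\Gamma+r(f)\big)+r(f).
\]
Then $\hat g$ is a lift of a map $g$ of degree $d$, and $\mu_g$ and $\mu_f$ give the same mass to each vertex of $\Gamma$ and to each component of $\Berk\smallsetminus\Gamma$.
\end{thmC}

Now let $f_t$ be a family of complex rational functions of degree $d$, parameterized by the unit disk $\DD$ and degenerating only at $t=0$. Choose a holomorphic lift $\hat f_t$ with $\hat f_0\ne0$, and let $r\ge1$ be the order of vanishing of $\Res\hat f_t$ at $0$. By a \textbf{round} of blow-ups of a surface over $\DD$ we mean the blow-up of finitely many smooth points of its central fiber.

\begin{corD}
\begin{enumerate}
\item Let $X$ be obtained from $\DD\times\hat\CC$ by $\rho$ rounds of blow-ups. There is a surface $Y$ dominating $X$, obtained from $\DD\times\hat\CC$ by at most $2^{2d-2}(\rho+r)$ rounds, on which $(t,z)\mapsto(t,f_t(z))$ is algebraically stable.
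\item If $\hat g_t\equiv\hat f_t\pmod{t^N}$ with $N>(2^{2d-2}+1)r$, then the maximal measures of $f_t$ and $g_t$ have the same limit as $t\to0$.
\end{enumerate}
\end{corD}

A possibly singular stable model was constructed in \cite[Thm.~E]{DF2}. Birkett \cite{Bi} obtained smooth stable models for a larger class of skew products, and pointed out that his termination argument is not effective. Part (1) bounds the depth of the blow-ups for fiber-preserving maps. The limits in part (2) exist by \cite{DF1,Ok}.

\section{Excursions of orbits}\label{sec:excursions}

In this section we prove a strong form of \eqref{eq:excursion}. After collecting facts about disks in \S\ref{sec:disks} and about the resultant in \S\ref{sec:res}, we study first entries in \S\ref{sec:entry} and deal with attracting cycles in \S\ref{sec:cutoff}.

\begin{convention}
In Sections~\ref{sec:excursions}--\ref{sec:measures}, the map $f\in k(z)$ is tame of degree $d\ge2$, and we put $r=r(f)$ and $\Lambda=2^{2d-2}$. We write $\HH$ for the set of points of type~II or~III, and $|S|$ for the length of a finite union of segments $S\subset\HH$. We use the following standard facts \cite{BR}. The map $f$ preserves types. On each finite tree in $\HH$ it is piecewise linear, with integer stretching factors between $1$ and $d$. The forward images of any open set that meets the Julia set cover $\HH$.
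\end{convention}

\subsection{Small disks}\label{sec:disks}

We picture $\Berk$ as hanging from $\zeta_g$, so that depth increases along descending segments. For $\zeta\in\HH\smallsetminus\{\zeta_g\}$, let $D_\zeta$ be the closed disk consisting of $\zeta$ and all points below it. A \textbf{small disk} is a disk $D_\zeta$, or an open disk with boundary point in $\HH$ that does not contain $\zeta_g$. Two small disks are either nested or disjoint.

Let $T$ be the convex hull of $\{\zeta_g\}\cup f^{-1}(\zeta_g)$. Both $T$ and $f(T)$ are finite trees that contain $\zeta_g$ and have type~II endpoints. A small disk $B$ is disjoint from $T$ if and only if $\zeta_g\notin f(B)$. The disk $D_\zeta$ is disjoint from $T$ if and only if $\zeta\notin T$.

\begin{lem}\label{lem:disks}
Let $B$ be a small disk disjoint from $T$.
\begin{enumerate}
\item The image $f(B)$ is a small disk, open or closed as $B$ is, with boundary $f(\partial B)$. Descending segments in $\bar B$ map homeomorphically onto descending segments. Away from finitely many points, the stretching factor at $\xi$ is $\deg(f|D_\xi)$.
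\item For $\xi\in B\cap\HH$, the disk $D_\xi$ contains exactly $\deg(f|D_\xi)-1$ critical points, counted with multiplicity.
\end{enumerate}
In particular, if $B_0,\dots,B_{n-1}$ are pairwise disjoint closed small disks that miss $T$, then $\prod_j\deg(f|B_j)\le\Lambda$. If some critical point lies in none of them, the product is at most $\Lambda/2$.
\end{lem}

\begin{proof}
The connected set $f(B)$ omits $\zeta_g$, so in suitable coordinates $f$ is a power series $\sum a_jz^j$ on $B$. Part (1) is read off from its Newton polygon.

For (2), center the coordinate in $D_\xi$ and let $m=\deg(f|D_\xi)$. At type~II points slightly above $\xi$, the tangent map of $f$ is $z\mapsto z^m$. If $|m|<1$, the ramification locus would leave such a point in infinitely many directions, contrary to tameness. So $|m|=1$, and $f'$ has $m-1$ zeros in $D_\xi$. The last assertions follow because $m\le2^{m-1}$ and there are $2d-2$ critical points.
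\end{proof}

\begin{define}
A small disk $B$ is \textbf{quiet} if $\zeta_g\notin f^n(B)$ for all $n\ge0$. A \textbf{trap} is a quiet closed disk $D$ such that $f^q(D)\subsetneq D$ for some $q\ge1$. The least such $q$ is its \textbf{period}.
\end{define}

Lemma~\ref{lem:disks} applies to every forward image of a quiet disk, and quiet open disks lie in the Fatou set.

If $D$ is a trap of period $q$, then $f^q$ is a strict contraction on the type~I points of $D$. So $D$ contains exactly one periodic type~I point, and its exact period $q'$ divides $q$. In fact $q'=q$. Indeed, $D$ and $f^{q'}(D)$ are nested, and $f^{q'}(D)\supset D$ would give $f^q(D)\supset D$.

\subsection{The resultant}\label{sec:res}

For $x\in\PP^1(k)$, with a lift $\hat x\in k^2$ of sup norm $1$, put $u(x)=-\log\|\hat f(\hat x)\|$. This function extends continuously to $\Berk$, with $u\ge0$ and $u(\zeta_g)=0$. Write $\langle\zeta,a\rangle$ for the length of $[\zeta_g,\zeta]\cap[\zeta_g,a]$.

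\begin{lem}\label{lem:res}
The function $u$ is constant on each small disk disjoint from $T$, and $u\le r$. Moreover, $|f(T)|\le r$.
\end{lem}

\begin{proof}
Let $y\in\PP^1(k)$ have preimages $a_1,\dots,a_d$, listed with multiplicity. Compose $\hat f$ with a normalized linear form vanishing at $y$, and factor the result. This gives
\begin{equation}\label{eq:factor}
u(\zeta)+\langle f(\zeta),y\rangle=\langle f(\zeta_g),y\rangle+\sum_i\langle\zeta,a_i\rangle\qquad(\zeta\in\HH).
\end{equation}
If $B$ is a small disk that misses $T$, choosing $y$ in a residue class disjoint from $f(B)$ shows that $u$ is constant on $B$.

Now choose $y$ in a residue class disjoint from $f(T)$, and let $\xi_i$ be the point of $T$ nearest to $a_i$. Then $u=\sum_i\langle\,\cdot\,,\xi_i\rangle$ on $T$. The form that we factored has norm $1$, so the product formula for the resultant gives
\[
r=\sum_iu(a_i)=\sum_iu(\xi_i)\ge\sum_ih(\xi_i).
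\]
Hence $u\le r$, and the integral over $T$ of the downward slope of $u$ is at most $r$.

By \eqref{eq:factor}, for every $y$ the function $u+\langle f(\cdot),y\rangle$ is nondecreasing along descending segments. So is its supremum over $y$, which is $u+h\circ f$. Therefore the total decrease of $h\circ f$ along the descending edges of $T$ is at most $r$. From any $\zeta\in T$ we can descend in $T$ to a preimage of $\zeta_g$, and the image of this path climbs the whole segment from $f(\zeta)$ to $\zeta_g$. So $f(T)$ is covered by the images of the pieces of $T$ on which $h\circ f$ decreases, and $|f(T)|\le r$.
\end{proof}

The equilibrium measure is recovered from the Green function $\GG_f=\sum_{n\ge0}d^{-n-1}u\circ f^n$ by the formula \cite[\S10.1]{BR}
\begin{equation}\label{eq:green}
\GG_f(\zeta)-\GG_f(\zeta_g)=\int\langle\zeta,a\rangle\,d\mu_f(a).
\end{equation}

\subsection{First entries}\label{sec:entry}

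\begin{prop}\label{prop:entry}
Let $S\subset\HH$ be a finite tree containing $f(T)$, and let $\eta\in f^N(S)$ with $N\ge0$. If $\eta$ lies in no trap of period at most $N$, then $h(\eta)\le\Lambda|S|$.
\end{prop}

\begin{proof}
Let $\beta\in(\zeta_g,\eta]$. A \emph{route} into $D_\beta$ is a pair $(\xi,n)$ with
\[
\xi\in S,\qquad f^j(\xi)\notin T\quad(0\le j<n),\qquad f^n(\xi)\in D_\beta .
\]
Suppose that $\xi\in S$ and $f^n(\xi)\in D_\beta$, but that $(\xi,n)$ is not a route. Since $f(T)\subset S$, starting just after the last visit to $T$ before time $n$ produces a route of length less than $n$. In particular, routes of length at most $N$ exist. Let $n(\beta)\le N$ be the least length of a route into $D_\beta$. It is nondecreasing as $\beta$ descends. Put
\[
I_n=\{\beta:n(\beta)=n\},\qquad
S_n=\{\xi\in S: f^n(\xi)\in I_n,\ f^j(\xi)\notin T\text{ for }0\le j<n\}.
\]
These sets are finite unions of intervals.

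\step{1} We have $f^n(S_n)=I_n$. Let $\beta\in I_n$, and take a route $(\xi,n)$ into $D_\beta$. Move $\xi$ up toward $\zeta_g$, which keeps it in $S$. Stop as soon as $f^n(\xi)=\beta$ or $f^j(\xi)\in T$ for some $j<n$. At that moment we still have $f^n(\xi)\in D_\beta$. The second alternative would produce a shorter route. So $\xi\in S_n$ and $f^n(\xi)=\beta$.

\step{2} The map $f^n$ stretches $S_n$ by at most $\Lambda$. Let $\xi\in S_n$, $\beta=f^n(\xi)$ and $B_j=f^j(D_\xi)=D_{f^j(\xi)}$. By Lemma~\ref{lem:disks}, it is enough to show that $B_i\cap B_j=\varnothing$ for $i<j<n$.

If $B_i\subset B_j$, then $(\xi,n-j+i)$ is a shorter route into $D_\beta$, which is impossible. If $B_j\subsetneq B_i$, then all forward images of $B_i$ lie in $B_i\cup\dots\cup B_{j-1}$, so $B_i$ is a trap of period at most $j-i$. By Lemma~\ref{lem:disks}(1), the same is true of its image $D_\beta$. Since $\eta\in D_\beta$, this contradicts the hypothesis.

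\step{3} The sets $S_n$ are disjoint. Suppose $\xi\in S_n\cap S_{n'}$ with $n<n'$, and put $\beta=f^n(\xi)$ and $\beta'=f^{n'}(\xi)$. Since $n(\beta)<n(\beta')$, the point $\beta'$ is strictly below $\beta$. The points $\beta,\dots,f^{n'-n-1}(\beta)$ are not in $T$, so $f^{n'-n}(D_\beta)=D_{\beta'}$. Thus $D_\beta$ is a trap of period at most $N$ containing $\eta$, again a contradiction.

\medskip
The three steps give $h(\eta)=\sum|I_n|\le\Lambda\sum|S_n|\le\Lambda|S|$.
\end{proof}

\subsection{Cutoffs}\label{sec:cutoff}

For $\rho\ge0$, let $H(\rho)$ be the union of the images of $f(T)\cup\{\zeta\in\HH:h(\zeta)\le\rho\}$ under all $f^n$, $n\ge0$. This set is connected, because $f(T)$ contains both $\zeta_g$ and $f(\zeta_g)$.

\begin{define}
A number $R\ge\rho$ is a \textbf{cutoff} for $\rho$ if, for every $\eta\in H(\rho)$ with $h(\eta)>R$, the disk $D_\eta$ is quiet and $h(f^n\eta)>\rho$ for all $n\ge0$.
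\end{define}

\begin{remark}\label{rem:cutoff}
Let $R$ be a cutoff for $\rho$, and let $B$ be a small open disk that meets $H(\rho)$, with $h(\partial B)\ge R$. Then $B$ is a union of disks $D_\eta$ as in the definition. So $B$ is quiet, and none of its forward images contains a point of depth at most $\rho$.
\end{remark}

\begin{thm}\label{thm:cutoff}
The number $\Lambda(\rho+r)$ is a cutoff for $\rho$. In particular, \eqref{eq:excursion} holds.
\end{thm}

\begin{proof}
Let $\eta=f^N(\zeta)$, where $h(\zeta)\le\rho$ or $\zeta\in f(T)$, and suppose $h(\eta)>\Lambda(\rho+r)$. The tree $[\zeta_g,\zeta]\cup f(T)$ has length at most $\rho+r$ by Lemma~\ref{lem:res}. By Proposition~\ref{prop:entry}, $\eta$ lies in a trap $D_\beta$, so $D_\eta$ is quiet. Let $q$ be the period of this trap and $x$ its periodic point.

Fix $n\ge0$, and choose $0\le i<q$ such that $q$ divides $n+i$. Then
\[
x\in D_{f^{n+i}(\beta)}\subset D_\beta .
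\]
Any trap containing $f^{n+i}(\beta)$ contains $x$, and so has period $q>i$. We may therefore apply Proposition~\ref{prop:entry} a second time, to the point $f^i(f^n\beta)$ and the tree $[\zeta_g,f^n\beta]\cup f(T)$. It gives
\[
h(\beta)\le h(f^{n+i}\beta)\le\Lambda\big(h(f^n\beta)+r\big).
\]
On the other hand, Lemma~\ref{lem:disks}(1) gives
\[
0\le h(\eta)-h(\beta)\le h(f^n\eta)-h(f^n\beta).
\]
Adding the two estimates yields $h(\eta)\le\Lambda(h(f^n\eta)+r)$, and hence $h(f^n\eta)>\rho$.
\end{proof}

\section{Stable augmentations of bounded radius}\label{sec:stable}

Here we construct the vertex set $\Gamma'$ of Theorem~A and show that any cutoff in the value group bounds its radius.

\begin{convention}
In this section and the next, $\ell$ and $k$ are as in Theorem~A, and $f\in\ell(z)$. Completing $\ell$ does not change the split points, so we assume that $\ell$ is complete. Every vertex set is split over a finite extension of $\ell$, and the bounds in Theorem~A do not involve $\ell$. So it suffices to treat $\ell$-split vertex sets.
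\end{convention}

\subsection{An invariant tree}

The map $f$ preserves the set $\Sigma$ of $\ell$-split points. To see this, let $\zeta\in\Sigma$. The norms $|f-a|_\zeta$ for $a\in\ell$ lie in $|\ell^\times|$ and are bounded away from $0$. Choose $a$ that minimizes this norm, and $c\in\ell$ with $|c|=|f-a|_\zeta$. By minimality, $(f-a)/c$ has nonconstant reduction at $\zeta$. So $f(\zeta)=\zeta_{a,|c|}$.

Fix an $\ell$-split vertex set $\Gamma$ of radius $\rho$. We may assume $\zeta_g\in\Gamma$. Let $H_0$ be the convex hull of $\Gamma\cup f(T)$, and set
\[
H=\bigcup_{n\ge0}f^n(H_0)\subset H(\rho).
\]
This set is connected and forward invariant. Call a small open disk \textbf{live} if its image under some $f^n$, $n\ge0$, meets $\Gamma$, and \textbf{idle} otherwise. Idle disks are quiet, and their images are idle.

Let $\ell'/\ell$ be any finite extension such that $T$ and $H_0$ are subtrees of the Bruhat--Tits tree of $\ell'$. For an edge $e$ of that tree, let $B_e$ be the small open disk that is bounded by the upper endpoint of $e$ and contains the rest of $e$. We call $e$ live if $B_e$ is live.

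\begin{lem}\label{lem:finite}
The tree $H$ is a union of edges, or the single point $\zeta_g$. Only finitely many of its edges are live.
\end{lem}

\begin{proof}
If an edge $e$ lies in $T$, then $f(e)\subset H_0$. Otherwise $B_e$ misses $T$, and $f(e)$ is a descending segment with $\ell'$-split endpoints. This proves the first assertion. It also shows that every edge $e\subset H$ is the last term of a chain of edges $e_0,\dots,e_n$ with
\[
e_0\subset H_0,\qquad e_{j+1}\subset f(e_j),\qquad B_{e_{j+1}}\subset f(B_{e_j}).
\]
If $e$ is live, then so is every edge in the chain.

Call an edge $e$ \emph{special} if $B_e$ meets $T\cup H_0$ or contains a critical point. There are finitely many special edges at each depth. The live edges of $H$ have bounded depth, by Theorem~\ref{thm:cutoff} and Remark~\ref{rem:cutoff}. So $H$ has finitely many live special edges.

Let $e$ be live and not special, and let $e_j$ be the last special edge in its chain. There are finitely many possibilities for $e_j$, and hence for $e_{j+1}$. By Lemma~\ref{lem:disks}, $f$ has degree $1$ on the disk of a non-special edge, and so maps that edge onto a single edge. Thus $B_{e_{j+1+i}}=f^i(B_{e_{j+1}})$ for $0\le i<n-j$, and none of these disks meets $\Gamma$. Since $e_{j+1}$ is live, this bounds $n-j$ in terms of $e_{j+1}$. So there are finitely many possibilities for $e$.
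\end{proof}

\subsection{The stable vertex set}

Since $\rho$ and $r$ lie in $\log|\ell^\times|$, the next proposition and Theorem~\ref{thm:cutoff} prove all of Theorem~A except \eqref{eq:A2}.

\begin{prop}\label{prop:stable}
Let $W$ be the union of the idle disks whose boundary points lie in $\Sigma$, and let $\Gamma'=(\Sigma\cap H)\smallsetminus W$. Then $\Gamma'$ contains $\Gamma$ and is the vertex set of a finite subtree of the Bruhat--Tits tree of $\ell$. The pair $(f,\Gamma')$ is analytically stable. If $R\in\log|\ell^\times|$ is a cutoff for $\rho$, then $\rad\Gamma'\le R$.
\end{prop}

\begin{proof}
Clearly $\Gamma\subset\Gamma'$. A point of $\Sigma$ above a point of $\Gamma'$ is again in $\Gamma'$, so $\Gamma'$ is the vertex set of a subtree. For $\zeta\in\Gamma'\smallsetminus\{\zeta_g\}$, the open disk that contains $\zeta$ and is bounded by the parent of $\zeta$ in this subtree is live. It equals $B_e$ for an $\ell'$-edge $e\subset H$, and it determines $\zeta$. So $\Gamma'$ is finite by Lemma~\ref{lem:finite}.

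A point of $\Sigma\cap H$ of depth greater than $R$ lies in a small open disk whose boundary point is in $\Sigma$ and has depth $R$. This disk is idle by Remark~\ref{rem:cutoff}. Hence $\rad\Gamma'\le R$.

Finally, let $\zeta\in\Gamma'$ with $f(\zeta)\notin\Gamma'$. Since $f(\zeta)\in\Sigma\cap H$, we have $f(\zeta)\in W$. Let $B$ be the largest idle disk with boundary in $\Sigma$ that contains $f(\zeta)$. Its boundary point lies in $H$ and, by maximality, not in $W$. So $B$ is a component of $\Berk\smallsetminus\Gamma'$. It is an $F$-domain because $f(W)\subset W$.
\end{proof}

\section{Residue characteristic zero}\label{sec:zero}

Throughout this section, $\ell$ has residue characteristic zero. We first find a critical value in the Fatou set, at controlled depth. We then use it to halve the constant in Theorem~\ref{thm:cutoff}.

\subsection{A critical value in the Fatou set}

\begin{prop}\label{prop:fatou}
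Some critical value of $f$ lies in a quiet open disk $V$ with $h(\partial V)\le(3d\Lambda+2)r$.
\end{prop}

We identify a tangent direction at a type~II point with the open disk $B$ that it defines, and write $\bar f(B)$ for its image under the tangent map. Then $f(B)$ is either $\bar f(B)$ or $\Berk$, and at a given point the second case occurs for only finitely many directions. For a simply connected domain $U\subset\hat\CC$ with a marked point, $\crad U$ denotes its conformal radius in a given local coordinate at that point.

We use four known results. The first two are due to Rivera-Letelier and Kiwi; see \cite[Appendix~A]{DF2}. The third is Strebel's theorem \cite[\S23]{St}. The fourth is a classical consequence of the Gr\"otzsch inequality.
\begin{itemize}
\item[(a)] A fixed Fatou component is either the immediate basin of an attracting type~I fixed point, or it is mapped bijectively onto itself and its boundary consists of periodic type~II points.
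\item[(b)] At a type~II fixed point of local degree $1$ in the Julia set, some direction $B$ with $f(B)=\Berk$ has infinite orbit under the tangent map.
\item[(c)] Let $Z\subset\hat\CC$ be a finite set consisting of points $x_1,\dots,x_n$, $n\ge1$, and at least three others. Let $w_1,\dots,w_n>0$. Among the systems of disjoint simply connected domains $U_i$ with $U_i\cap Z=\{x_i\}$, exactly one maximizes $\sum w_i\log\crad U_i$. Its union is dense in $\hat\CC$.
\item[(d)] If $U_0\ni0$ and $U_\infty\ni\infty$ are disjoint simply connected domains, then $\crad U_0\cdot\crad U_\infty\le1$ in the coordinates $z$ and $1/z$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:fatou}]
We argue by contradiction, after some reductions.

\step{1} Reductions. Write $\ell=\kappa(\!(t)\!)$. The coefficients of $f$ involve only a countable subfield of $\kappa$, which embeds in $\CC$. The assertion is unaffected by extension of the ground field, since it says that a certain disk about a critical value contains no iterated preimage of $\zeta_g$. So we may assume $\ell=\CCt$.

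Let $J$ be the Julia set and $C$ its closed convex hull. An open disk meets $C$ if and only if it meets $J$. Let $\zeta_1$ be the point of $C$ nearest to $\zeta_g$. At $\zeta=\zeta_1$ the right side of \eqref{eq:green} equals $h(\zeta_1)$, so Lemma~\ref{lem:res} gives $h(\zeta_1)\le r$.

Put $R_0=3\Lambda r$. It suffices to find an open disk $B$ that contains a critical value, misses $J$, and has $h(\partial B)\le dR_0+r$. Indeed, each $f^n(B)$ is then an open disk that omits $\zeta_1$, and $f^n\colon B\to f^n(B)$ does not decrease distance to the boundary. So points of $B$ at distance more than $r$ from $\partial B$ never land on $\zeta_g$. We take for $V$ the component of this set of points that contains the critical value.

Assume from now on that
\begin{itemize}
\item[$(*)$] every open disk $B$ that contains a critical value and has $h(\partial B)\le dR_0+r$ meets $J$.
\end{itemize}
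Then $C\ne\{\zeta_1\}$, and in particular $r>0$. So $C$ contains a nondegenerate segment $I$ with type~II endpoints of depth at most $2r$. Form the tree $H$ of Section~\ref{sec:stable} from $\Gamma=\partial I\cup\{\zeta_g\}$. After replacing $\ell$ by a finite extension, again written $\CCt$, we may assume that the critical points are $\ell$-rational, that $\Gamma$ and $f^{-1}(\zeta_g)$ are $\ell$-split, and that $\ell'=\ell$. Quiet open disks miss $C$. So by Theorem~\ref{thm:cutoff} and Remark~\ref{rem:cutoff}, all points of $H\cap C$ have depth at most $R_0$.

\step{2} Directions that meet $J$. Let $B$ be a direction at a type~II point of depth at most $R_0$. We claim:
\begin{itemize}
\item[(i)] If $B$ meets $J$, or if $B$ is a critical point of the tangent map, then $\bar f(B)$ meets $J$.
\end{itemize}
The boundary of $\bar f(B)$ has depth at most $dR_0+h(f(\zeta_g))\le dR_0+r$. By $(*)$, we may therefore suppose that $\bar f(B)$ contains no critical value. A component of $f^{-1}(\bar f(B))$ with $b$ boundary points, on which $f$ has degree $n$, contains $n+b-2$ critical points. (This is the Riemann--Hurwitz formula. In residue characteristic zero it follows by summing the slopes of $\log|f'|$ at the boundary points.) So $n=b=1$, and $f$ maps $B$ isomorphically onto $\bar f(B)$. This proves (i).
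\begin{itemize}
\item[(ii)] Suppose that the boundary point of $B$ has a finite orbit, all of depth at most $R_0$. If $B$ meets $J$, or is critical for the tangent map of some iterate, then $B$ has finite orbit under $\bar f$.
\end{itemize}
Indeed, by (i) the direction $\bar f^n(B)$ meets $J$ for all large $n$. An infinite orbit would eventually avoid the finitely many directions along the cycle that map onto $\Berk$. For large $n$, the images of $\bar f^n(B)$ under the iterates of the return map would then all omit a periodic point of $\HH$. This is impossible for an open set that meets $J$.

\step{3} Periodic directions. We claim:
\begin{itemize}
\item[(iii)] Let $v\in C$ be a type~II point fixed by an iterate $\phi$ of $f$. Every fixed direction $B$ at $v$ that meets $J$ is critical for the tangent map of $\phi$.
\end{itemize}
Otherwise $\phi$ maps a thin open annulus $A\subset B$ adjacent to $v$ onto itself, fixing its skeleton pointwise. The Fatou component $W$ containing $A$ is then of the second kind in (a). Both components of $\Berk\smallsetminus A$ meet $J$, so $W$ has two distinct boundary points $\xi_1,\xi_2$. After passing to a further iterate, $\phi$ fixes $[\xi_1,\xi_2]$ pointwise, with local degree $1$ on its interior.

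Choose a coordinate in which this segment lies in $(0,\infty)$. At each interior point we have $|\phi(z)/z-\lambda|<1$ for some $\lambda\in\CC^\times$. This is an open condition, so $\lambda$ is constant along the segment. The direction containing $W$ is thus a fixed point of the tangent maps at $\xi_1$ and $\xi_2$, with multipliers $\lambda$ and $1/\lambda$. We may suppose that the multiplier at $\xi_1$ has complex modulus at most $1$.

The $f$-orbit of $\xi_1$ meets $T$. If it did not, $D_{\xi_1}$ would be quiet and mapped onto itself by $\phi$. The direction containing $W$ meets $J$, so it would be the upward direction, and $\phi$ would have degree $1$ on $D_{\xi_1}$. A slightly larger disk would then be mapped onto itself, contradicting $\xi_1\in J$.

The cycle of $\xi_1$ therefore lies in $H\cap C$, and (ii) applies to it. By (b) and (ii), the tangent map of $\phi$ at $\xi_1$ has degree at least $2$. By (ii) it is postcritically finite, so each of its cycles is repelling or superattracting \cite[Cor.~14.5]{Mi}. This contradicts the multiplier found above, and (iii) is proved.

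\step{4} An invariant forest. Let $e$ be an edge, and write the open annulus between its endpoints as $\{|t|<|z|<1\}$. This annulus contains no preimage of $\zeta_g$ and no critical point. So $f$ is given on it by a Laurent series whose derivative has a single dominant term. Nonzero integers are units, so in a suitable $\ell$-rational coordinate on the target,
\begin{equation}\label{eq:annulus}
f(z)=z^{m_e}\big(1+\varepsilon(z)\big),
\end{equation}
where $m_e\ge1$, and $\varepsilon$ has no constant term and satisfies $|\varepsilon|<1$ on the annulus. Thus $f$ maps $e$ homeomorphically onto a path of $m_e$ edges.

The edges contained in $H\cap C$ are live. By Lemma~\ref{lem:finite} they form a finite set $\mathcal E$, which contains the edges of $I$. Let $e\in\mathcal E$. At each interior type~II point of $e$, both directions along $e$ meet $J$. By (i) the same holds for $f(e)$, and so $f(e)\subset C$. Hence the matrix indexed by $\mathcal E$ whose $(e,e')$-entry is $1/m_e$ if $e'\subset f(e)$, and $0$ otherwise, is stochastic. Choose a stationary probability vector $w$, so that
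\begin{equation}\label{eq:stationary}
w_{e'}=\sum_{e\,:\,e'\subset f(e)}\frac{w_e}{m_e}.
\end{equation}
The edges with $w_e>0$ form a finite forest $E$ with $f(E)\subset E$. A direction at a vertex of $E$ that points along an edge of $E$ will be called an $E$-direction. These directions meet $J$, and they map to $E$-directions.

Each periodic vertex of $E$ has a periodic $E$-direction, so by (iii) its return map has degree at least $2$. Consequently, at every vertex of $E$ infinitely many directions have finite orbit. Using this and (ii), we choose for each vertex $v$ of $E$ a finite set $Z_v$ of directions at $v$ such that:
\begin{itemize}
\item $Z_v$ contains the $E$-directions and at least three others;
\item the tangent map at $v$ sends $Z_v$, and all of its critical points, into $Z_{f(v)}$.
\end{itemize}

\step{5} Extremal domains. The directions at a vertex $v$ form a Riemann sphere. Apply (c) to $Z_v$, giving the direction of each edge $e\subset E$ at $v$ the weight $w_e$. Let $U_{v,e}$ be the extremal domains.

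Let $\gamma$ be a path of $a$ edges in $E$, with endpoints $v,v'$ and end edges $e,e'$. Choose an $\ell$-rational coordinate $z$ in which the annulus between $v$ and $v'$ is $\{|t|^a<|z|<1\}$. The reductions of $z$ and $t^a/z$ are local coordinates on the two end spheres, centered at the directions of $\gamma$. Using them, define
\[
\Mod(\gamma)=\log\crad U_{v,e}+\log\crad U_{v',e'} .
\]
A different choice of $z$ multiplies the two conformal radii by reciprocal factors, so this is well defined. Applying (d) at each interior vertex of $\gamma$ gives
\begin{equation}\label{eq:grotzsch}
\Mod(\gamma)\ge\sum_{e''\subset\gamma}\Mod(e'').
\end{equation}

We now pull the domains back. Given an edge $e\subset E$ at $v$, take the extremal domain at $f(v)$ about the image of the direction of $e$. Let $U'_{v,e}$ be the component of its preimage, under the tangent map at $v$, that contains the direction of $e$. The only possible critical value in the extremal domain is its center. So $U'_{v,e}$ is simply connected and contains exactly one preimage of the center. It follows that the domains $U'_{v,e}$ at $v$ are disjoint and meet $Z_v$ only in their centers. They are therefore competitors in (c).

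Define $\Mod'(e)$ in the same way, using the domains $U'$. By \eqref{eq:annulus}, the tangent maps at both ends of $e$ have the form $x\mapsto x^{m_e}+\cdots$ in the local coordinates above. Hence $\Mod'(e)=\Mod(f(e))/m_e$. By \eqref{eq:grotzsch} and \eqref{eq:stationary},
\[
\sum_ew_e\Mod'(e)\ge\sum_e\frac{w_e}{m_e}\sum_{e'\subset f(e)}\Mod(e')=\sum_{e'}w_{e'}\Mod(e').
\]
The two outer expressions are the sums, over all vertices, of the functional in (c), evaluated on $U'$ and on $U$. By uniqueness of the maximizer, $U'_{v,e}=U_{v,e}$ for all $v$ and $e$.

\step{6} Conclusion. The domains $U'_{v,e}$ at a vertex $v$ have dense union. So they account for all components of the preimages of the extremal domains at $f(v)$. Hence every direction at $v$ that maps to an $E$-direction is itself an $E$-direction. Tangent maps are surjective, so leaves of $E$ map to leaves, and some leaf $v$ is periodic.

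Let $g$ be the return map on the sphere at $v$, and place the unique $E$-direction at $\infty$. Then $g$ is a polynomial of degree at least $2$. It preserves the extremal domain $U$, which is dense. By the Schwarz lemma $U$ lies in the basin of $\infty$, so $g$ has no finite superattracting cycle. By (ii), a finite critical point of $g$ lands on a cycle of finite points, and this cycle contains no critical point. By (i), the directions in the cycle meet $J$. This contradicts (iii), so $(*)$ is false.
\end{proof}

\subsection{The proof of \eqref{eq:A2}}

By Proposition~\ref{prop:stable}, the following statement completes the proof of Theorem~A.

\begin{prop}
Put $R_1=16^dd\,r$. Then $\frac{\Lambda}{2}\rho+R_1$ is a cutoff for $\rho$.
\end{prop}

\begin{proof}
Let $V$ be the disk of Proposition~\ref{prop:fatou}. Let $\beta_0$ be its boundary point, and let $c$ be a critical point with $f(c)\in V$. Note that
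\[
\Lambda\big(h(\beta_0)+r\big)\le\Lambda(3d\Lambda+3)r\le R_1 .
\]
Let $\Omega$ be the union of the quiet disks whose boundary points have depth at most $R_1$. Every $f^i(V)$ lies in $\Omega$. This is clear if $h(f^i\beta_0)\le R_1$. Otherwise it follows from Remark~\ref{rem:cutoff}, because $R_1$ is a cutoff for $h(\beta_0)$.

Suppose, in Proposition~\ref{prop:entry}, that $\beta_0\in S$ and $\eta\notin\Omega$. We claim that the conclusion improves to $h(\eta)\le\frac\Lambda2|S|$. By Lemma~\ref{lem:disks}, it suffices to show that $c$ lies in none of the disks $B_j$, $j<n$, of Step~2 of that proof. If $c\in B_j$, then $f^{j+1}(\xi)$ lies on $[\zeta_g,f(c)]$. So it lies either in $[\zeta_g,\beta_0]\subset S$ or in $V$. In the first case there is a shorter route. In the second case $\eta\in D_\beta\subset f^{n-j-1}(V)\subset\Omega$. Both are impossible, which proves the claim.

Now let $\eta\in H(\rho)$ with $h(\eta)>\frac\Lambda2\rho+R_1$. If $\eta\in\Omega$, then $D_\eta$ is quiet, and Lemma~\ref{lem:disks}(1) gives $h(f^n\eta)\ge h(\eta)-R_1>\rho$.

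If $\eta\notin\Omega$, we follow the proof of Theorem~\ref{thm:cutoff}, adding $[\zeta_g,\beta_0]$ to both trees. The improved bound shows that $\eta$ lies in a trap $D_\beta$. Since $\eta\notin\Omega$, we have $h(\beta)>R_1$ and $D_\beta\cap\Omega=\varnothing$. So the improved bound also applies to the point $f^{n+i}(\beta)\in D_\beta$. We obtain
\[
h(\eta)\le\tfrac\Lambda2\big(h(f^n\eta)+h(\beta_0)+r\big)\le\tfrac\Lambda2h(f^n\eta)+R_1,
\]
and again $h(f^n\eta)>\rho$.
\end{proof}

\section{Equilibrium measures and complex families}\label{sec:measures}

\subsection{Proof of Theorem~C}

Choose $\rho>\rad\Gamma$ and $R'>R=\Lambda(\rho+r)$ such that $\|\hat f-\hat g\|\le e^{-R'-r}$. By Lemma~\ref{lem:res}, $\|\hat f(\hat x)\|\ge e^{-r}$ whenever $\|\hat x\|=1$. Hence $\|\hat g(\hat x)\|=\|\hat f(\hat x)\|$. So $g$ has degree $d$, and $\hat g$ defines the same function $u$ as $\hat f$. Moreover, the chordal distance from $f(x)$ to $g(x)$ is at most $e^{-R'}$ for all $x\in\PP^1(k)$. By continuity, $f(\zeta)$ and $g(\zeta)$ have the same retraction to $\{h\le R'\}$ for every $\zeta\in\Berk$.

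Consider the maximal quiet open disks that meet $H(\rho)$. By Theorem~\ref{thm:cutoff} and Remark~\ref{rem:cutoff}, their boundary points have depth at most $R$, and they cover all points of $H(\rho)$ of depth greater than $R$. The map $f$ sends each of these disks into another one. By the previous paragraph, $g$ sends it into the same one.

Let $\zeta\in\HH$ have depth at most $\rho$. It follows by induction on $n$ that $f^n(\zeta)$ and $g^n(\zeta)$ either coincide or lie in the same one of these disks. Since $u$ is constant on quiet disks, $\GG_f(\zeta)=\GG_g(\zeta)$.

By \eqref{eq:green}, the mass of a small disk is a one-sided slope of the Green function at its boundary point. So $\mu_f$ and $\mu_g$ agree on all small disks, open or closed, with boundary in $\Gamma$. A component of $\Berk\smallsetminus\Gamma$ is obtained from such an open disk, or from $\Berk$, by removing finitely many disjoint closed ones. A vertex is obtained from such a closed disk, or from $\Berk$, by removing disjoint open ones. Both measures are Radon, so the theorem follows.\qed

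\subsection{Proof of Corollary~D}

View the family as a map $f$ over $\CCt$, with $|t|=e^{-1}$, so that $r(f)=r$. Under the correspondence between models and vertex sets \cite[\S4]{DF2}, blowing up a smooth point of a component of the central fiber adds a neighbor of the corresponding vertex in the Bruhat--Tits tree. So the surfaces obtained from $\DD\times\hat\CC$ by at most $n$ rounds correspond to the finite subtrees of radius at most $n$ that contain $\zeta_g$. Analytic stability of the vertex set implies algebraic stability on the surface \cite[\S4.2]{DF2}. Thus (1) follows from Theorem~A.

By \cite[Thm.~B]{DF1} and \cite{Ok}, the limit of the maximal measures is the atomic measure whose mass at a point of $\hat\CC$ is the $\mu_f$-mass of the corresponding residue class. So (2) is Theorem~C with $\Gamma=\{\zeta_g\}$.\qed

\section{Examples}\label{sec:examples}

We now prove Theorem~B and give the two examples announced in the introduction. The lower bounds use the following consequence of the definition of stability.
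\begin{itemize}
\item[$(\dagger)$] If $(f,\Gamma')$ is analytically stable and both $\zeta$ and $f^M(\zeta)$ lie in $\Gamma'$, then $f^j(\zeta)\in\Gamma'$ for $0\le j\le M$.
\end{itemize}
Indeed, the first iterate to leave $\Gamma'$ would lie in an $F$-domain, and could never return.

In \S\S\ref{sec:seed}--\ref{sec:proofB} we treat the two cases of Theorem~B together. Either $L=\overline{\QQ}_p$ and $m=2d-2$, or $L=\overline{\CCt}$ and $m=2d-3$. The aim is to place $m$ critical points along a single orbit that ends at a repelling fixed point.

\subsection{Critical points that land on a repelling fixed point}\label{sec:seed}

Consider
\[
f_s(z)=\frac{z}{s(1+z)^d},\qquad 0<|s|<1 .
\]
The origin is a repelling fixed point, and $-1\mapsto\infty\mapsto0$. The points $-1$ and $\infty$ account for $2d-3$ critical points, counted with multiplicity. The remaining one is $c=1/(d-1)$. Over $\CCt$ we take $s=t$. In the $p$-adic case we also need $c$ to land on $0$.

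\begin{lem}\label{lem:seed}
For infinitely many primes $p>d$, there is $s\in\overline{\QQ}_p$ with $0<|s|<1$ such that the $f_s$-orbit of $c$ contains $-1$.
\end{lem}

\begin{proof}
Let $G(y)=\big((1+y)^d/y\big)^{d-1}$, and let $y_n=G^n(c)$, a positive rational number. The map $G$ has good reduction at every prime, and sends $-1\mapsto0\mapsto\infty\mapsto\infty$. So a prime divides the numerator of $1+y_n$ for at most one $n$. These numerators exceed $1$, so infinitely many primes occur. Fix $p>d$ and $n$ with $y_n\equiv-1\pmod p$. Then $y_j$ and $1+y_j$ are $p$-adic units for $j<n$.

Suppose that $z$ and $1+z$ are units in $\ZZ_p[[s]]$, and put $a=z/(1+z)^d$. Then $f_s^2(z)=s^{d-2}a/(s+a)^d$. Each of the next $d-2$ iterations divides by $s$ and multiplies by a unit with constant term $1$. So $f_s^d(z)$ lies in $\ZZ_p[[s]]$ and has constant term $G(z(0))$. By induction,
\[
\Phi(s)=1+f_s^{dn}(c)\in\ZZ_p[[s]],\qquad\Phi(0)=1+y_n\in p\ZZ_p\smallsetminus\{0\}.
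\]
The reduction of $\Phi$ modulo $p$ is the expansion of $1+f_s^{dn}(\tilde c)\in\mathbb F_p(s)$. This function is nonzero, since it takes the value $1$ at $s=\infty$. By Weierstrass preparation, $\Phi$ has a zero $s\in\overline{\QQ}_p$ with $0<|s|<1$.
\end{proof}

All critical points of these tame maps lie in the Julia set. So Proposition~\ref{prop:fatou} fails in positive residue characteristic.

\subsection{Chains of critical points}

The perturbation used here is similar to the Misiurewicz cascades of Rivera-Letelier \cite{RL2}.

\begin{lem}\label{lem:chain}
Suppose that some map of degree $d$ over $L$ has a repelling fixed point at $0$ on which $m$ critical points, counted with multiplicity, eventually land. Then there is a map $f$ of degree $d$ over $L$, with a repelling fixed point at $0$, such that some iterate of $f$ sends a point to $0$ with local degree at least $2^m$.
\end{lem}

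\begin{proof}
Let $\RR$ be the variety of tuples $(f,c_1,\dots,c_{2d-2})$, where $f$ has degree $d$ and critical divisor $\sum c_i$, $f(0)=0$, and $f'(0)\notin\{0,\pm1,\dots,\pm d\}$. It has pure dimension $2d$, and meets each conjugacy class in dimension at most $2$. The condition on $f'(0)$ excludes the flexible Latt\`es maps.

\step{1} If $c_1,\dots,c_m$ are persistently preperiodic on an irreducible subvariety $Z\subset\RR$, then $\dim Z\le2d-m$. This statement is algebraic and $L$ is isomorphic to $\CC$, so we may argue over $\CC$. By Thurston rigidity, an irreducible algebraic family of postcritically finite maps is isotrivial or consists of flexible Latt\`es maps \cite{DH,Mc}. This settles the case $m=2d-2$.

Suppose $m=2d-3$ and $\dim Z\ge4$. In a non-isotrivial algebraic family, a marked critical point is either persistently preperiodic or active somewhere \cite{DuF}. In both cases it is preperiodic at some parameter, in the second by Montel's theorem. The corresponding relation for $c_{2d-2}$ cuts out a subvariety of $Z$ of dimension at least $3$. This contradicts the first case.

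\step{2} Consider a point $x\in\RR(L)$ with $|f'(0)|>1$, at which each $c_j$ with $j\le m$ satisfies a chosen relation
\[
f^{n_j}(c_j)=0\qquad\text{or}\qquad f^{n_j}(c_j)=c_{j+1}\qquad(n_j\ge1),
\]
the relation for $c_m$ being of the first kind. Such a point exists by hypothesis. Suppose that the relation for some $i<m$ is of the first kind. We claim that we can move $x$ so as to replace it by one of the second kind, keeping the others.

The other $m-1$ relations define a locus with a component through $x$ of dimension at least $2d-m+1$. By Step~1, the $i$th relation does not hold identically on it. Choose an irreducible curve through $x$ in this component on which the $i$th relation does not hold identically. After passing to a normalized finite cover, we may mark a preimage $b$ of $c=c_{i+1}$. At $x$ the points $0,b,c$ are distinct, because $c$ is critical and lands on the repelling fixed point $0$. Change coordinates, fixing $0$, so that $b$ and $c$ are finite at $x$.

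Let $\tau$ be a local parameter at $x$, ranging over a small closed disk $\Delta$ in the completion of $L$. We take $\Delta$ so small that $|f'(0)|>1$ and that $b,c$ are finite and distinct on $\Delta$. Put $x_n(\tau)=f_\tau^n(c_i(\tau))$, and let $\lambda$ be the multiplier of $0$ at $\tau=0$. There are $a\ne0$ and $e\ge1$ such that
\[
x_n(\tau)=\lambda^{n-n_i}a\tau^e+O(\tau^{e+1})\qquad(n\ge n_i).
\]
Suppose that $x_n\ne c$ everywhere on $\Delta$ for all $n\ge n_i$. Then also $x_n\ne b$. So $(x_n-b)/(x_n-c)$ has no zero or pole on $\Delta$, and has constant absolute value $|b(0)/c(0)|$. Its coefficient of $\tau^e$ is then bounded independently of $n$. But that coefficient is a constant plus $\lambda^{n-n_i}a\,(b(0)-c(0))/c(0)^2$, which is unbounded.

So $x_n=c$ has a solution in $\Delta$ for some $n\ge1$. The equation is algebraic over $L$, so it has an $L$-rational solution in $\Delta$. This proves the claim.

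\step{3} Repeating Step~2, we reach a map for which one orbit visits $c_1,\dots,c_m$ and $0$, in this order and at distinct times. None of the $c_j$ is periodic, so they are distinct. The iterate that sends $c_1$ to $0$ has local degree at least $2^m$ at $c_1$.
\end{proof}

\subsection{Proof of Theorem~B}\label{sec:proofB}

Apply Lemma~\ref{lem:chain} to the maps of \S\ref{sec:seed}. The resulting map $f$ is defined over a finite extension of $\QQ_p$ or of $\CCt$. Suppose that $f^n(c_1)=0$ with local degree $e\ge2^m$.

Let $\zeta$ be a type~II point of large depth $\rho$ on $[\zeta_g,c_1]$. Then $f^n(\zeta)$ lies on $[\zeta_g,0]$, at depth $e\rho+O(1)$. Below a fixed depth, $f$ moves this ray upward by $\log|f'(0)|$. So for some $M>n$, the point $f^M(\zeta)$ has depth at most $\rho$. The vertex set $\Gamma=\{\zeta,f^M(\zeta)\}$ has radius $\rho$. By $(\dagger)$, every stable enlargement contains $f^n(\zeta)$, and so has radius at least $2^m\rho-O(1)$.\qed

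\subsection{The number of vertices is unbounded}\label{sec:number}

The map $f(z)=z-1+t/z$ over $\CCt$ appears in \cite[\S5.1]{DF2}. For $n\ge1$, let $\Gamma=\{\zeta_g,\zeta_{n,|t|}\}$, whose radius does not depend on $n$. We have
\[
\zeta_{n,|t|}\mapsto\zeta_{n-1,|t|}\mapsto\dots\mapsto\zeta_{0,|t|}\mapsto\zeta_g .
\]
By $(\dagger)$, every stable enlargement of $\Gamma$ has at least $n+2$ vertices.

\subsection{The failure of Theorem~A without tameness}\label{sec:wild}

Like Benedetto's wandering domains \cite{Be1}, this example uses the contraction of the $p$th power map. Let $\ell$ be discretely valued, with uniformizer $t$ and residue characteristic $p>0$. Suppose that $\ell$ has a unit $\omega$ whose residue is not a root of unity. Put $N=p^2+1$ and
\[
y=1+\frac{t}{z-1},\qquad\psi(y)=-\frac{y(y-1)^{p^2-2}}{1+y+\dots+y^{p^2}},\qquad f(z)=\omega z\,y^p\big(1+t\psi(y)\big).
\]
We have $\psi(1)=0$, and
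\[
\frac1{y-1}+\psi(y)\equiv\frac1{y^N-1}\pmod p .
\]
Note also that if two units of $k$ are congruent modulo $t$, then their $p$th powers are congruent modulo $t^2$.

If $|z|=|z-1|=1$, then $y\equiv1\pmod t$, and so $f(z)\equiv\omega z\pmod{t^2}$. For $m\ge1$, let $\Delta_m$ be the closed disk given by $y\equiv\omega^{-m}\pmod t$, or equivalently by $z\equiv1+t/(\omega^{-m}-1)\pmod{t^2}$. On $\Delta_m$ we have
\[
f(z)\equiv\omega^{1-pm}\Big(1+\frac{t}{\omega^{-Nm}-1}\Big)\pmod{t^2}.
\]
Each of the next $pm-1$ iterations multiplies by $\omega$ modulo $t^2$. Hence $f^{pm}(\Delta_m)\subset\Delta_{Nm}$.

Let $\xi=\zeta_{1,|t|}$, and let $B_m$ be the direction at $\xi$ that contains $\Delta_m$. These directions are distinct. The map $f$ sends $\xi$ to $\zeta_g$ with tangent map $\tilde\omega y^p$, and fixes $\zeta_g$ with tangent map $\tilde\omega z$. So $f^{pm}(B_m)$ contains the residue class of $1$, and therefore contains $\xi$.

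Let $\Gamma'$ be any vertex set containing $\xi$ and the boundary point $\zeta$ of $\Delta_1$. For large $j$, the disk $B_{N^j}$ is a component of $\Berk\smallsetminus\Gamma'$. It contains an iterate of $\zeta$ and is not an $F$-domain. For a stable pair, $F$-domains map into $F$-domains \cite[\S2.3]{DF2}, so every iterate of a vertex is a vertex or lies in an $F$-domain. Hence $(f,\Gamma')$ is not analytically stable.

\end{document}
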